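\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rad}{rad}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\oD}{\overline{D}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{mainth}{Theorem}
\newtheorem{maincoro}{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

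\begin{document}
\title[Irreducibility of parabolic bifurcation hypersurfaces]{Irreducibility of the parabolic bifurcation hypersurfaces in the spaces of rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F46; Secondary 37P45}
\keywords{parabolic bifurcation locus, dynatomic polynomial, multiplier polynomial, irreducibility, non-archimedean dynamics}

\begin{abstract}
Okuyama factored the discriminant of the $n$-th dynatomic polynomial on the space $\Rat_d$ of rational functions of degree $d>1$. We show that his factorization is the prime factorization over $\bZ$ for every $d$ and $n$, quadratic rational functions included. Over $\bC$, the $n$-th parabolic bifurcation hypersurface has exactly $n$ irreducible components unless $d=n=2$. More generally, the maps having a cycle of exact period $n$ and a given multiplier $\lambda$, $0<|\lambda|\le1$, form an irreducible hypersurface.
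\end{abstract}

\maketitle

\section{Introduction}

In a holomorphic family of dynamical systems, a cycle can be followed analytically until it runs into another periodic point. This event, a parabolic bifurcation, happens in two ways. Either two cycles of the same period $n$ merge (the primitive case), or a cycle of period $n$ shrinks onto a cycle of smaller period $\ell\mid n$ whose multiplier is a primitive $(n/\ell)$-th root of unity (the satellite case). For the polynomials $z^2+c$, the parameters where this happens are the roots of the hyperbolic components of the Mandelbrot set.

Morton and Vivaldi \cite{MV} showed that for polynomials the discriminant of the $n$-th dynatomic polynomial is a product of powers of factors $\Delta_{n,\ell}$, one for each way of bifurcating. Okuyama \cite{Oku} established such a factorization on the space $\Rat_d$ of all rational functions of degree $d>1$. It remains to decide whether the factors split further. For the family $z^2+c$, their irreducibility over $\bQ$ is a conjecture of Morton and Vivaldi, known for $\ell\le3$ and for infinitely many other pairs $(n,\ell)$ (see Koizumi--Murakami--Sano--Takehira \cite{KMST}).

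On $\Rat_d$ the question concerns the hypersurfaces $\Per_n(\lambda)$ of maps having a cycle of period $n$ and multiplier $\lambda$. Milnor \cite{Mil93} introduced them for $d=2$ and described them for $n\le3$. If the multiplier is left free, irreducibility is known from the work of Bousch, Morton and Manes \cite{Bou,Mor,Man}. For curves defined by a critical orbit relation there are the results of Arfeux--Kiwi \cite{AK} and Buff--Epstein--Koch \cite{BEK}. We know of no published result for a fixed non-zero multiplier and an arbitrary period.

Our aim is to show that Okuyama's factors are prime in every degree and every period. The most delicate case is the primitive factor $\Delta_{n,n}$ for quadratic rational functions. On a surface of marked cycles, we write down a rational function whose polar curve is the locus in question. We then show that its level curves near a connected component of that locus stay near this component, even at infinity, and this forces connectedness. In the primitive case, the unwanted poles along the satellite loci are cancelled by the discriminant of the marked cycle. The core of the paper is a bound for the growth of this discriminant, which is an equality when $d=2$ and $n=3,4$.

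Two ingredients come from earlier work. Transversality is obtained by Epstein's method of quadratic differentials \cite{Eps99} (see also Levin \cite{Lev}). The description of degenerating maps is due to Epstein \cite{Eps00} and Kiwi \cite{Kiw06,Kiw14}, and our bookkeeping of nested discs is in the spirit of Branner--Hubbard \cite{BH}. We reprove the parts that we use.

\subsection*{Organization of the paper}
Section \ref{sec:main} fixes the notation and states Theorems \ref{th:prime} and \ref{th:irred} and Corollary \ref{cor}. Section \ref{sec:back} collects facts on transversality, collapsed cycles and pencils. The theorems are proved in Section \ref{sec:proof}, apart from three computations for $d=2$ and $n\le4$, which are done in Section \ref{sec:quad}.

\section{Main results}\label{sec:main}

\subsection{The space $\Rat_d$ and the multiplier polynomials}
Fix $d>1$. The scheme $\Rat_d$ is the complement of the resultant hypersurface in $\bP^{2d+1}_\bZ$, and $\bZ[\Rat_d]$ is its ring of regular functions. We follow the notation of \cite{Oku} and refer to \cite[Chapter 4]{Sil} for details. The $n$-th dynatomic polynomial is $\Phi_n^{**}$. The $n$-th multiplier polynomial $p_n^{**}(T;\cdot)\in(\bZ[\Rat_d])[T]$ is determined up to sign by
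\[
 p_n^{**}(T;f)^n=\prod_{\Phi_n^{**}(z)=0}\bigl((f^n)'(z)-T\bigr).
\]

\subsection{The factorization of the discriminant}
Let $C_m(T)$ be the $m$-th cyclotomic polynomial, and set
\[
 \Delta_{n,\ell}:=\Res\bigl(C_{n/\ell},p_\ell^{**}\bigr)\quad(\ell\mid n,\ \ell<n),\qquad
 \Delta_{n,n}:=p_n^{**}(1;\cdot)\Big/\prod_{\ell\mid n,\,\ell<n}\Delta_{n,\ell}.
\]
Let $D_n^{**}$ be the discriminant of $\Phi_n^{**}$, and $R_{n,\ell}^{**}$ the resultant of $\Phi_n^{**}$ and $\Phi_\ell^{**}$, each divided by the power of the resultant of $f$ that makes it a function on $\Rat_d$. By \cite[Theorem 1]{Oku}, $\Delta_{n,n}\in\bZ[\Rat_d]$ and
\begin{equation}\label{eq:oku}
 D_n^{**}=\pm\Delta_{n,n}^{\,n}\prod_{\ell\mid n,\,\ell<n}\Delta_{n,\ell}^{\,n-\ell},\qquad
 R_{n,\ell}^{**}=\pm\Delta_{n,\ell}^{\,\ell}\quad(\ell\mid n,\ \ell<n).
\end{equation}

\begin{notation}
We write $\Per_n(\lambda)$ for the closure in $\Rat_d(\bC)$ of the set of maps having a cycle of \emph{exact} period $n$ and multiplier $\lambda$. Thus our $\Per_n(1)$ omits the satellite components included in \cite{Mil93}.
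\end{notation}

\subsection{Main results}

\begin{mainth}\label{th:prime}
Fix $d>1$. For every $n\in\bN$ and every $\ell\mid n$, the function $\Delta_{n,\ell}$ is a prime element of $\bZ[\Rat_d]$, with the single exception $\Delta_{2,2}=\pm1$ for $d=2$. These primes are pairwise non-associate, so the identities \eqref{eq:oku} are prime factorizations. On $\Rat_d(\bC)$,
\begin{equation}\label{eq:div}
 [\Delta_{n,\ell}=0]=\sum_{C_{n/\ell}(\omega)=0}\Per_\ell(\omega),
\end{equation}
and, outside the exceptional case, the summands are distinct irreducible hypersurfaces.
\end{mainth}

The number of pairs $(\ell,\omega)$ with $\ell\mid n$ and $C_{n/\ell}(\omega)=0$ is $n$, which gives the following.

\begin{maincoro}\label{cor}
Unless $d=n=2$, the $n$-th parabolic bifurcation hypersurface $V(D_n^{**})$ has exactly $n$ irreducible components over $\bC$, and
\[
 [D_n^{**}=0]=n\Per_n(1)+\sum_{\ell\mid n,\,\ell<n}(n-\ell)\sum_{C_{n/\ell}(\omega)=0}\Per_\ell(\omega).
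\]
\end{maincoro}

Both rest on a result in which the multiplier need not be a root of unity.

\begin{mainth}\label{th:irred}
Let $d>1$, $n\in\bN$ and $0<|\lambda|\le1$. Then $\Per_n(\lambda)$ is an irreducible hypersurface, except that it is empty when $(d,n,\lambda)=(2,2,1)$.
\end{mainth}

The images of these hypersurfaces in the moduli space $\rM_d$ are then irreducible as well; for $d=2$ they are Milnor's plane curves.

\begin{remark}
Applying field automorphisms of $\bC$ extends Theorem \ref{th:irred} to every transcendental $\lambda$, and to every algebraic $\lambda\ne0$ with a conjugate in the closed unit disc. We do not treat the other multipliers, and we do not prove the Morton--Vivaldi conjecture for $z^2+c$.
\end{remark}

\section{Background}\label{sec:back}

In this section, a cycle is called \emph{admissible} if its multiplier $\lambda$ satisfies $0<|\lambda|\le1$. We write $G_T(z):=z+1/z+T$. This map has a fixed point of multiplier $1$ at $\infty$, so one of its critical points $\pm1$ has an infinite orbit tending to $\infty$.

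\subsection{Quadratic differentials and transversality}
The first lemma is a special case of the main proposition of \cite{Eps99}.

\begin{lemma}\label{lem:eps}
Let $f$ be a rational function of degree $>1$ having an admissible cycle. Let $q$ be a meromorphic quadratic differential whose poles are simple, except possibly for double poles on admissible cycles. If $f_*q=q$, then $q=0$.
\end{lemma}

\begin{proof}
Cover the cycles containing double poles by a union $U$ of discs of radius comparable to $r$, each mapped into the next by the linear part of $f$. Then
\[
 \int_{\bP^1\setminus U}\bigl(f_*|q|-|f_*q|\bigr)\le\int_{U\setminus f^{-1}(U)}|q|=O(r).
\]
Hence $f_*|q|=|f_*q|$. If $q\ne0$, the meromorphic function $f^*f_*q/q$ is therefore positive, so it is constant, and $f^*q=(\deg f)q$. Let $j\ge-2$ be the order of $q$ at a point of an admissible cycle of period $n$ and multiplier $\lambda$. Comparing leading terms gives $\lambda^{j+2}=(\deg f)^n$, which is impossible.
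\end{proof}

\begin{lemma}\label{lem:trans}
{\rm(i)} At an admissible cycle $(z_i)_{i\in\bZ/n}$ in $\bC$ of exact period $n$, the $n+1$ functions $f(z_i)-z_{i+1}$ and $\prod_if'(z_i)$ of $(f,z_0,\dots,z_{n-1})$ have independent differentials. This holds whether $f$ varies in $\Rat_d(\bC)$, in the family $z^d+c$, or in the family $G_T$.

{\rm(ii)} For $c=\pm1$ and $j\ge1$, the zeros of $T\mapsto G_T^j(c)$ are simple.
\end{lemma}

\begin{proof}
(i) Given a relation $\sum_ix_{i+1}\,d(f(z_i)-z_{i+1})+y\,d\log\prod_if'(z_i)=0$, put
\[
 q:=\sum_i\Bigl(\frac{y}{(z-z_i)^2}+\frac{x_i}{z-z_i}\Bigr)dz^2.
\]
The $dz_i$-component of the relation says that $f^*q$ and $q$ have the same polar part at $z_i$. The remaining component says that $\sum_i\Res_{z_i}(q\eta)=0$ for $\eta=\dot f/f'$, where $\dot f$ is any variation of $f$ in the family. By Lemma \ref{lem:eps}, it suffices to show that $f_*q=q$ and that $\infty$ is an allowed pole.

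In $\Rat_d$, $\eta$ runs over all vector fields with poles bounded by the ramification divisor. The holomorphic ones show that $q$ is holomorphic at $\infty$. The others show, by the residue theorem, that $q$ vanishes on the ramification divisor. So $f_*q-q$ has no pole and is zero.

In the other two families $\dot f=1$, so $\sum x_i=0$ and $q$ has at most a double pole at $\infty$. For $z^d+c$, the poles of $f_*q-q$ are at worst a simple one at $c$ and a double one at $\infty$. For $G_T$, they are at worst simple ones at the two critical values and at $\infty$. The total order is at most $3$ in both cases, so $f_*q=q$. For $z^d+c$, the operator $f_*$ divides the coefficient of the double pole at $\infty$ by $d$, so this coefficient vanishes.

(ii) Suppose $G_T^j(c)=0$. The points $c_i:=G_T^i(c)$, $1\le i\le j$, are distinct and not critical. With $x_i:=1/(G_T^{i-1})'(c_1)$, we have $\partial_Tc_j=x_j^{-1}\sum_ix_i$. If this were $0$, the same count would show that $\sum_ix_i\,dz^2/(z-c_i)$ is invariant under $(G_T)_*$, contrary to Lemma \ref{lem:eps}.
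\end{proof}

\subsection{Collapsed cycles}
Let $Y_n$ be the closure in $\Rat_d(\bC)\times\Sym^n\bP^1$ of the set of \emph{exact} pairs $(f,C)$, those where $C$ is a cycle of exact period $n$. It is finite over $\Rat_d(\bC)$, and the multiplier $\Lambda$ of $C$ is a regular function on it. Let $Z_n(\lambda)$ be the closure of the set of exact pairs with $\Lambda=\lambda$. Its image is $\Per_n(\lambda)$. By Lemma \ref{lem:trans}, $Y_n$ is smooth at admissible exact pairs, and $Z_n(\lambda)$ is a smooth hypersurface there.

The other points $(f_0,C_0)$ of $Y_n$ are \emph{collapsed}. For them $C_0=mC'$ with $m\ge2$, where $C'$ is a cycle of period $\ell=n/m$ whose multiplier is a primitive $m$-th root of unity, and $\Lambda=1$. At a point of $C'$, the function $f_0^n(z)-z$ vanishes to order $\nu m+1$, where $\nu$ is the number of cycles of petals. Each of these attracts a critical point \cite[\S10]{Mil06}. So $\nu\le2$ if $d=2$, and $\nu=1$ for the cycles in $\bC$ of $z^d+c$ and of $G_T$. For $f$ near $f_0$, let $1+x$ be the $m$-th power of the multiplier of the continuation of $C'$. By Lemma \ref{lem:trans}, $dx\ne0$.

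\begin{lemma}\label{lem:coll}
{\rm(i)} Let $\nu=1$. Near $(f_0,C_0)$, the map $Y_n\to\Rat_d$ is injective, $\Lambda-1\sim-mx$, and $C$ consists of $\ell$ groups of $m$ points at mutual distances $\asymp|x|^{1/m}$. In particular $(f_0,C_0)\notin Z_n(1)$.

{\rm(ii)} Let $\nu=2$. Then $Y_n$ is locally irreducible at $(f_0,C_0)$, and so is $Z_n(1)$ if it contains this point. Over a curve through $f_0$ transverse to $\{x=0\}$, we have $\Lambda-1\sim-2mx$, and the distances within a group are $\asymp|x|^{1/(2m)}$.
\end{lemma}

\begin{proof}
In a coordinate centered at a point of the continuation of $C'$,
\[
 f^n(z)-z=z\,(x+e_1z+e_2z^2+\cdots),\qquad e_{\nu m}(f_0)\ne0.
\]
For $j<\nu m$ we have $e_j=O(x)$ along the transverse curve. If $\nu=1$ this holds in a full neighborhood, because these $e_j$ vanish on $\{x=0\}$. The $\nu m$ small zeros of the second factor thus satisfy $z^{\nu m}\sim-x/e_{\nu m}$, and $(f^n)'(z)-1\sim-\nu mx$ at each of them. This proves (i) and the estimates in (ii).

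If $\nu=2$, these zeros belong to two cycles, which are exchanged when $x$ turns around $0$ on the curve. So $Y_n$ is locally irreducible. Let $\lambda_1,\lambda_2$ be the two multipliers. The holomorphic function $(\lambda_1-1)(\lambda_2-1)$ vanishes on $\{x=0\}$, so it equals $x\delta$, and $\delta\sim4m^2x$ along the curve. Hence $\{\delta=0\}$ is smooth. Off $\{x=0\}$, the set $Z_n(1)$ projects homeomorphically onto $\{\delta=0\}$, since there a multiplier equals $1$ exactly when the two cycles coincide. This proves (ii).
\end{proof}

\subsection{Unicritical polynomials}

\begin{lemma}\label{lem:uni}
For $n\ge2$ and $0<|\lambda|\le1$, every irreducible component of $Z_n(\lambda)$ contains an exact pair $(z^d+c,C)$.
\end{lemma}

\begin{proof}
The image of the component is a hypersurface, defined by an $\SL_2$-invariant form $P$ on $\bP^{2d+1}$. Let $f=F_1/F_0$ with $F_1\to z^d+1$ and $F_0\to0$. Then $f\to\infty$ uniformly away from the roots of $z^d+1$, so every cycle of period $n$ tends to these roots, and on it $f'=(F_1'-fF_0')/F_0\to\infty$. Hence the restriction $P(t,a,b)$ of $P$ to the maps $(az^d+b)/t$ satisfies $P(0,1,1)\ne0$.

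Suppose $P$ vanished at no $z^d+c$. By invariance it would have no zero with $ta\ne0$, so it would be a constant times $t^ia^j$, with $i=0$. But $a$ has weight $d-1\ne0$ under the diagonal torus, so $j=0$, which is absurd. The pair obtained is exact by Lemma \ref{lem:coll}(i).
\end{proof}

\subsection{A proposition from algebraic geometry}
Let $S$ be an irreducible normal affine surface, and $w$ a rational function on $S$ with polar curve $Z$. An \emph{end} of $Z$ is a branch of $Z$ at infinity. A \emph{tube} around an end is a holomorphic map $\Theta(\epsilon,\sigma):\bD^*\times\bD\to S$ with discrete fibers, meromorphic along $\{\epsilon=0\}$, such that
\begin{itemize}
\item $\Theta(\epsilon,\sigma)\to\infty$ uniformly as $\epsilon\to0$;
\item $\Theta^{-1}(Z)=\{\sigma=0\}$, and $\Theta(\cdot,0)$ covers a punctured neighborhood of the end;
\item $\sigma^k\cdot(w\circ\Theta)$ is bounded for some $k$.
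\end{itemize}

\begin{proposition}\label{prop:pencil}
Suppose that every end of $Z$ has a tube. Suppose also that $w$ has a point of indeterminacy on $Z$, or that $w\circ\Theta$ has one at $(0,0)$ for one of the tubes. Then $Z$ is connected.
\end{proposition}

\begin{proof}
Let $Z_1$ be the connected component carrying that point or that tube, and suppose $Z_2:=Z\setminus Z_1\ne\emptyset$. Shrink the tubes so that they extend to $0<|\epsilon|\le1$, $|\sigma|\le1$. They are open maps, as $S$ is normal. Let $V$ be the union of the images of the tubes of $Z_1$ and of a small relatively compact neighborhood of the rest of $Z_1$. Then $V$ is open, $Z_1\subset V$ and $\overline V\cap Z_2=\emptyset$. Outside a compact set, $\partial V$ lies in the images of $\{|\sigma|=1\}$. Since $\partial V\cap Z=\emptyset$, the function $w$ is bounded on $\partial V$.

By Stein factorization, $w$ factors through a rational map $w'$ to a compact curve, with irreducible general fibers. A general fiber passing close to a general point of $Z_2$ has $|w|$ large, so it misses $\partial V$ and hence $V$. On the other hand, $w'$ (or $w'\circ\Theta$) is indeterminate wherever $w$ (or $w\circ\Theta$) is. An exceptional curve over that point maps onto the target of $w'$, so every general fiber meets $V$. This is a contradiction.
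\end{proof}

\section{Proof of Theorems \ref{th:prime} and \ref{th:irred}}\label{sec:proof}

Fix $0<|\lambda|\le1$. We show that $Z_n(\lambda)$ is irreducible. For $n=1$, it is swept out by the conjugates of the maps with $f(0)=0$ and $f'(0)=\lambda$, which form an open subset of a linear space. So let $n\ge2$. For $d=2$, we leave the cases $n=2$ and $(n,\lambda)=(3,1)$ to Section \ref{sec:quad}.

\subsection{A surface and a pencil}\label{sec:surf}
If $d=2$, let $S$ be the normalization of $Y_n/\SL_2$. It is finite over $\rM_2(\bC)=\bC^2$, and irreducible by \cite{Man}. In a coordinate in which the critical points are $0$ and $\infty$, put
\[
 \tau:=\prod_{i\ne j}\frac{z_i-z_j}{z_i+z_j},\qquad C=\{z_0,\dots,z_{n-1}\}.
\]
This does not depend on the choice of such a coordinate. The denominators do not vanish, because $f$ is injective on $C$ and collapsed cycles contain no critical point.

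If $d\ge3$, pick a monic centered polynomial $g$ of degree $d$ with $d-1$ distinct critical values. Let $S$ be the normalization of the part of $Y_n$ over the family
\[
 f(z)=t^dg(z/t)+s,\qquad(t,s)\in\bC^2,
\]
and put $\tau:=\prod_{i\ne j}(z_i-z_j)$. The surface $S$ is irreducible, since $\Phi_n^{**}$ is monic in $z$ and is irreducible at $t=0$ by \cite{Mor}.

We choose $g$ so that $\nu\le2$ at all collapsed points of $S$. To see that this is possible, consider the algebraic set of monic centered polynomials carrying a collapsed point with $\nu\ge3$. They have three critical points with bounded orbits. In the weighted projective compactification, their limits at infinity are therefore classes of centered polynomials with at most $d-3$ distinct roots, and these classes form a set of dimension at most $d-5$. So our algebraic set has dimension at most $d-4$. Its saturation under adding constants and weighted scaling has dimension at most $d-2$, and we take $g$ outside it. At $t=0$ we have $\nu=1$.

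In both cases $\tau$ is regular on $S$ and vanishes exactly at the collapsed points. Define
\[
 w:=\frac1{\Lambda-\lambda}\quad\text{if }\lambda\ne1,\qquad
 w:=\frac{\tau}{(\Lambda-1)^{\lceil n/2\rceil}}\quad\text{if }\lambda=1 .
\]
Every curve of collapsed points in $S$ contains a point over a unicritical polynomial. For $d=2$ this follows from Lemma \ref{lem:uni}, or from the case $n=1$ above. For $d\ge3$ it holds because $|s|=O((1+|t|)^d)$ on such a curve, so that $t$ is proper on it. Hence $\nu=1$ at its general point. By Lemma \ref{lem:coll}(i), near that point
\begin{equation}\label{eq:sat}
 |\tau|\asymp|\Lambda-1|^{n-\ell},\qquad n-\ell\ge\lceil n/2\rceil .
\end{equation}
So the polar curve $Z$ of $w$ is the closure of the set of exact pairs in $S$ with $\Lambda=\lambda$. We shall apply Proposition \ref{prop:pencil} to it.

\subsection{Dynamics at an end}\label{sec:end}
An end of $Z$ is given by a pair $(f,C)$ of convergent Laurent series in a parameter $\epsilon$, which we replace by a root when convenient. We view $(f,C)$ over the completion $K$ of the field of Puiseux series, with $\log|\epsilon|=-1$. Then $C$ has exact period $n$, and its multiplier $\lambda$ is a unit of $K$.

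\begin{notation}
In Subsections \ref{sec:end}--\ref{sec:disc}, $|\cdot|$ is the absolute value of $K$, a tilde denotes reduction, and $o$ stands for a quantity of absolute value $<1$. Open and closed discs are written $D(z,r)$ and $\oD(z,r)$.
\end{notation}

\emph{The case $d\ge3$.} Let $M:=\max(|t|,|s|^{1/d})>1$. All periodic points in $K$ lie in $D(0,M^d)$, which we call the \emph{top disc}. Its preimage consists of open discs of radius $M$, one for each distinct root of the reduction of the rescaled polynomial. On the disc of a simple root, $|f'|=M^{d-1}$. As $C$ is not repelling, there is a multiple root, and by the choice of $g$ it is unique and double. Let $c$ be the critical point in its disc, and put $r_0:=M$ and $\kappa:=M^{d-2}$.

\emph{The case $d=2$.} By the index formula, some fixed point has multiplier of absolute value $\le1$. This multiplier is not $0$, since only finitely many quadratic polynomials lie on $\Per_n(\lambda)$. Putting this point at $\infty$ and the critical points at $\pm1$, we get
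\[
 f(z)=a(z+1/z)+b,\qquad|a|\ge1.
\]
Suppose $|a|>1$. Then $|f'|>1$ off the discs $\oD(\pm1,1/|a|)$, so $C$ meets one of them, say $D=\oD(1,1/|a|)$. We have $f(z)=f(1)+a(z-1)^2/z$. If $f(1)\notin D$, then $|z-1|$ increases strictly along the orbit of any point of $D$, which is impossible. So $f$ maps $D$ onto itself with degree $2$ and is conjugate to a map with good reduction. This cannot happen at an end. Hence $|a|=1$, and for the same reason $L:=\log|b|>0$.

Put $\cR(z):=az+b$, $b_j:=\cR^j(0)$ and $B_j:=\oD(b_j,1)$. We claim that $C$ meets $\{|z|=1\}$. Otherwise $C\subset\{|z|>1\}$, because $|f'|=1$ there and $|f'|>1$ on $\{|z|<1\}$. Multiplying the identity
\begin{equation}\label{eq:dq}
 \frac{f(z)-f(z')}{z-z'}=a\,\frac{zz'-1}{zz'}
\end{equation}
over consecutive points of $C$ then gives $\tilde a^n=1$, so $\lambda=1$. The points of $C$ are thus multiple zeros of
\[
 \phi(z):=f^n(z)-z=\cR^n(z)-z+\sum_{j=0}^{n-1}\frac{a^{n-j}}{f^j(z)}.
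\]
They lie in the complement $U$ of the discs $\cR^{-j}(B_0)$, $0\le j<n$, and on $U$ we have $f^j=\cR^j+o$. The function $\phi$ has no finite pole in $U$, and at most a simple one at $\infty$. At a distance $\varrho$ slightly larger than $1$ from one of the removed discs, $|\phi|=|b_n|$ if $|b_n|\ge1$. If $|b_n|<1$, then $|\phi|=1/\varrho$ there: the dominant terms are those with $\cR^{-j}(B_0)$ equal to this disc, and their leading coefficients $a^{n-2j}$ have the same reduction. By the argument principle, $\phi$ has at most $n+1<2n$ zeros in $U$. This contradiction proves the claim.

A point with $|z|=1$ visits $B_1,B_2,\dots$ until it returns to $B_0$. So there is a least $q\ge1$ with $|b_q|\le1$. Then $q\ge2$ is the order of $\tilde a$, and the discs $B_0,\dots,B_{q-1}$ are at mutual distance $|b|$. Their union contains $C$, since its complement is forward invariant. On $\{|z|=1\}$, the map $f^q$ reduces to $G_T$ with $T=\tilde b_q$. The residue class of a critical point of $G_T$ with infinite orbit is wandering, so it misses $C$. Let $c\in\{\pm1\}$ be the other critical point. Put $B':=D(0,1)$; at the points of $C\cap B'$ we have $|z|=1/|b|$ and $|f'|=|b|^2$. The \emph{top discs} are now the open unit discs meeting $C$, and we put $r_0:=\kappa:=1$.

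\emph{Both cases.} Write $c_j:=f^j(c)$ and $v:=c_1$. Top discs have radius $\kappa r_0^2$. If a component of the preimage of a top disc meets $C$, then it is a disc contained in a top disc, and one of the following holds. Either $f$ is injective on it, with $|f'|\ge1$ constant, or it is $D(c,r_0)$, where
\[
 |f(z)-v|=\kappa|z-c|^2,\qquad|f'(z)|=\kappa|z-c|.
\]
An \emph{inner disc} is a closed disc contained in a top disc.

\begin{lemma}\label{lem:types}
The end is of one of two types.
\begin{itemize}
\item[(I)] $d=2$, $|f'|=1$ on $C$, and $C\cap B'=\emptyset$.
\item[(II)] $C$ is covered by disjoint inner discs $\xi_0\ni c,\xi_1,\dots,\xi_{p-1}$, which $f$ permutes cyclically, and $p\mid n$. If $d=2$, then $C\cap B'\ne\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U_i$ be the open disc around $z_i$ of radius $\varrho|(f^i)'(z_0)|$, where $\varrho$ is maximal such that each $U_i$ lies in a top disc and omits $c$. Then $f:U_i\to U_{i+1}$ is an isomorphism. If some $U_i$ is a top disc, then $d=2$, all the radii are $1$, and we are in (I). Otherwise the corresponding closed discs are inner, they are permuted by $f$, and one of them contains $c$. Two of them cannot be strictly nested, since they are periodic. This is (II). For $d=2$, the contraction on $D(c,1)$ must be compensated by a visit to $B'$.
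\end{proof}

In type (II), put
\[
 \rho:=\rad\xi_0,\qquad r:=\min\bigl(r_0,\min_{0<j<p}|c_j-c|\bigr),\qquad h:=\log(r/\rho)>0.
\]
The map $f^p:\xi_0\to\xi_0$ has degree $2$, so its iterates enlarge every bigger disc. Hence
\begin{equation}\label{eq:NR}
 \text{if $D\supsetneq\xi_0$ and $D,f(D),\dots,f^j(D)$ are inner discs, $j\ge1$, then }f^j(D)\not\subset D.
\end{equation}

\begin{lemma}\label{lem:exp}
In type {\rm(II)}, $|(f^j)'(v)|\ge1$ for $1\le j<p$. Equality holds exactly when $d=2$ and none of $c_1,\dots,c_j$ lies in $B'$.
\end{lemma}

\begin{proof}
We use induction on $j$, the step being clear if $c_j\notin D(c,r_0)$. Otherwise let $D:=\oD(c,\varrho)$ with $\varrho=|c_j-c|$, and let $i\ge0$ be the last index before $j$ with $c_i\in D$. Pull $D$ back along $c_{i+1},\dots,c_j$. No pullback at an index strictly between $i$ and $j$ contains $c$, for it would then contain $D$, contrary to \eqref{eq:NR}. Again by \eqref{eq:NR}, the pullback at $c_{i+1}$ is strictly smaller than $f(D)$, which has radius $\kappa\varrho^2$. As $|f'(c_j)|=\kappa\varrho$, we get $|(f^{j-i})'(c_{i+1})|>1$, so $|(f^j)'(v)|>|(f^i)'(v)|\ge1$.

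For $d=2$, the orbit of $c$ enters $B'$ before it returns to $D(c,1)$, since otherwise no orbit starting in $D(c,1)$ would meet $B'$. This gives the last assertion.
\end{proof}

The \emph{return map} $F$ is $f^q$ on $\{|z|=1\}$ in type (I), and $f^p$ on $\xi_0$ in type (II). Its reduction is $G_T$ or, after rescaling, a quadratic polynomial. The points of $C$ in its domain form a cycle of period $m=n/q$ or $m=n/p$.

\begin{lemma}\label{lem:res}
These $m$ points have distinct reductions.
\end{lemma}

\begin{proof}
Otherwise each residue class that they meet contains $m_1\ge2$ of them. As the residue characteristic is $0$, the multiplier of the reduced cycle is then a primitive $m_1$-th root of unity, so $\lambda=1$. Such a residue class contains at least $2m_1$ zeros of $F^m(z)-z$. But the reduced cycle has $\nu=1$, so the class contains exactly $m_1+1$ zeros.
\end{proof}

\subsection{Construction of the tubes}\label{sec:tube}
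Put $\vartheta(z):=1$ if $d\ge3$, and $\vartheta(z):=(z-b)/b$ if $d=2$. On the top discs, $|\vartheta|\le1$ and $|\vartheta'|<1$. Define $f_u$ by $f=f_u-u\,\vartheta(f_u)$. For $d\ge3$ this replaces $s$ by $s+u$, and for $d=2$ it replaces $a$ by $a/(1-u/b)$. In the latter case, the formula $b_q=b(a^q-1)/(a-1)$ shows that
\begin{equation}\label{eq:GT}
 f_u^q\text{ reduces to }G_{T+q\tilde u/(\tilde a-1)}\qquad(|z|=1,\ |u|\le1).
\end{equation}
Let $h_*:=h$ if the end is of type (II) with $p=n$, and $h_*:=0$ otherwise.

\begin{proposition}\label{prop:tube}
The curve of pairs $(u,\text{cycle of }f_u\text{ of period }n)$ is smooth at $(0,C)$, with local coordinate $\Lambda$. The inverse of $\Lambda$ extends to a bounded analytic map on the disc $|\Lambda-\lambda|<e^{h_*}$.
\end{proposition}

\begin{proof}
In type (I), apply Hensel's lemma to the equations for an $m$-cycle of $f_u^q$ with multiplier $\Lambda$. Their Jacobian is a unit by \eqref{eq:GT}, Lemma \ref{lem:res} and Lemma \ref{lem:trans}(i).

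In type (II), we first show that the discs
\begin{equation}\label{eq:discs}
 D(c,r)\ni c_p\qquad\text{and}\qquad D(c_j,\kappa r^2)\quad(1\le j\le p)
\end{equation}
pull back injectively along the orbit as far as $c_1$. If a pullback of $D(c,r)$ at $c_i$ contained $c$, then $D(c,r)$ would contain $c_{p-i}$, contrary to the definition of $r$. Suppose that, in pulling back $D(c_j,\kappa r^2)$, the first disc to contain $c$ occurs at $c_{i-1}$, where $i\ge2$. The pullback at $c_i$ then contains $v$ and has radius $>\kappa|c_{i-1}-c|^2\ge\kappa r^2$. So $|(f^{j-i})'(v)|<1$, contrary to Lemma \ref{lem:exp}.

Let $\phi_j$ be the inverse branch of $f$ sending $c_{j+1}$ to $c_j$. For $y\in D(c,r)$ and $|u|<\kappa r^2$, put
\[
 y_p:=y,\qquad y_j:=\phi_j\bigl(y_{j+1}-u\vartheta(y_{j+1})\bigr)\quad(1\le j<p),\qquad H(y,u):=y_1-u\vartheta(y_1).
\]
By descending induction, $y_j-u\vartheta(y_j)$ lies in the largest pullback at $c_j$ of the discs \eqref{eq:discs}. So $H$ is well defined and analytic, and $f(z)=H(y,u)$ implies $f_u^p(z)=y$. We have $H(c_p,0)=v$. By the chain rule and Lemma \ref{lem:exp},
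\begin{gather*}
 \partial_yH=A^{-1}(1+o),\qquad\partial_uH=-E+o,\\
 \text{where}\quad A:=(f^{p-1})'(v),\quad E:=\sum_{j=0}^{p-1}\frac{\vartheta(c_{j+1})}{(f^j)'(v)}.
\end{gather*}
Here $|A|=1/(\kappa\rho)$. Also $|E|=1$. Indeed, for $d\ge3$, Lemma \ref{lem:exp} gives $E=1+o$. For $d=2$, let $j_0$ be the first index with $c_{j_0}\in B'$; it is a multiple of $q$. The same lemma gives
\[
 E=\frac{\partial_uf_u^{j_0}(c)|_{u=0}}{(f^{j_0-1})'(v)}+o,
\]
which is a unit by \eqref{eq:GT} and Lemma \ref{lem:trans}(ii).

Let $p=n$. Both $f(y)$ and $H(y,0)$ lie in $D(v,\kappa r^2)$, so the equation $f(y)=H(y,u)$ has a unique analytic solution $u(y)$ on $D(c,r)$. The multiplier of the resulting cycle is $\Lambda=f'(y)/\partial_yH$. It has a single simple zero, and $|\Lambda|=|y-c|/\rho$. So it maps $D(c,r)$ isomorphically onto $D(0,e^h)=D(\lambda,e^h)$.

Let $p<n$. For $z\in\xi_0$ and $|u|\le\kappa\rho^2$, we have $f_u^p(z)=c_p+A(f(z)-v+Eu)(1+o)$. After rescaling $z$ and $u$, this reduces to the full family of quadratic polynomials. We conclude by Hensel's lemma, as in type (I).
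\end{proof}

Substitute $\Lambda=\lambda+\sigma\epsilon^{-h_*}$. The coordinates of the inverse map become elements of $\bC[[\epsilon,\sigma]][\epsilon^{-1}]$. They are algebraic over the ring of convergent series, so they converge, and they define a map $\Theta$ from a small punctured bidisc to $S$. The normalization causes no ambiguity, since the surface was already normal along the end, by Proposition \ref{prop:tube} for $d\ge3$ and by Lemma \ref{lem:trans} for $d=2$.

The parameter $t$ (for $d\ge3$) or $b$ (for $d=2$) depends only on $\epsilon$ and tends to $\infty$, while $a$ tends to $\tilde a$. Moreover, a conjugacy class determines $b$ up to finitely many choices. So $\Theta$ has discrete fibers and satisfies the first two conditions for a tube. If $\lambda\ne1$, then $w\circ\Theta=\epsilon^{h_*}/\sigma$, and $\Theta$ is a tube. If $\lambda=1$, then $\tau$ has no zero on the disc of Proposition \ref{prop:tube}, so $|\tau|$ is constant there. Thus
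\begin{equation}\label{eq:wtheta}
 w\circ\Theta=\epsilon^{\lceil n/2\rceil h_*-\log|\tau|}\cdot\frac{\text{a non-zero holomorphic germ}}{\sigma^{\lceil n/2\rceil}},
\end{equation}
and $\Theta$ is a tube by the next proposition.

\subsection{The discriminant of the marked cycle}\label{sec:disc}

\begin{proposition}\label{prop:disc}
At every end, $\log|\tau|\le\lceil n/2\rceil h_*$.
\end{proposition}

The proof takes three steps.

\smallskip
\textbf{(i) An integral formula.}
Let $\cT$ be the tree of inner discs meeting $C$, with the measure $d\log(\text{radius})$. For $D\in\cT$, put $N=N(D):=\#(C\cap D)$. The \emph{inputs} of $D$ are the components $D_i$ of $f^{-1}(D)$ that meet $C$. Let $n_i:=N(D_i)$, so that $N=\sum n_i$, and let $e_i\in\{1,2\}$ be the degree of $f$ on $D_i$. Near $D_i$, the map $f$ multiplies the measure by $e_i$. Put
\[
 Q(D):=\sum_i\frac{n_i(n_i-1)}{e_i},\qquad\gamma(D):=\frac{N(N-1)-dQ(D)}{d-1}.
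\]
For $d=2$, the value of $\gamma$ at a disc with two preimages containing $x$ and $y$ points of $C$ is
\[
 \gamma(x,y):=x+y-(x-y)^2\le2\min(x,y).
\]
A disc of $\cT$ is \emph{terminal} if it is not an input. With $J:=\int_\cT N(N-1)$, the integral $\int_\cT Q$ equals $J$ minus the contribution of the terminal discs to $J$.

For $d\ge3$, the terminal discs are those of radius in $[M,M^d)$, and they have $N=n$. Also $J=n(n-1)d\log M-\log|\tau|$. It follows that $\log|\tau|=\int_\cT\gamma$.

For $d=2$, put $N_j:=\#(C\cap B_j)$, $\alpha:=n-N_0$ and $\beta:=\#(C\cap B')$. For $2\le j\le q$, let $\beta_j$ be the number of points of $C\cap B'$ mapped into $B_j$. Then
\[
 N_1=N_0-\beta,\qquad N_j=N_{j-1}+\beta_j,\qquad\beta=\textstyle\sum_j\beta_j,\qquad n=\alpha+\beta+N_1 .
\]
The terminal discs lie in $B'$. They form one segment of length $L$ with $N=\beta$ (if $\beta>0$), and one of length $L$ with $N=\beta_j$ for each $\beta_j>0$. In the present coordinate, $\tau=\prod_{i\ne j}(z_i-z_j)/(z_iz_j-1)$. The product of \eqref{eq:dq} over all pairs is $1$, so
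\begin{align*}
 \log|\tau|&=\sum_{i\ne j}\log|z_i-z_j|-2(n-1)\sum_i\log|z_i|\\
 &=L\Bigl(n^2-\sum_{j=0}^{q-1}N_j^2\Bigr)-J-2(n-1)L(\alpha-\beta).
\end{align*}
On the other hand, $\int_\cT\gamma=-J+2L\bigl(\beta(\beta-1)+\sum_j\beta_j(\beta_j-1)\bigr)$. Subtracting and using the relations above gives
\begin{equation}\label{eq:formula}
 \log|\tau|=\int_\cT\gamma+L\Gamma,\qquad\Gamma:=\gamma(\alpha,\beta)+\sum_{j=2}^q\gamma(N_{j-1},\beta_j).
\end{equation}
We use \eqref{eq:formula} for $d\ge3$ too, with $L\Gamma:=0$.

In type (I), Lemma \ref{lem:res} gives $N=1$ and $\gamma=0$ on $\cT$. Also $\beta=0$, so $\Gamma\le0$. This proves the proposition in type (I).

\smallskip
\textbf{(ii) The main inequality.}
Let the end be of type (II), and let $\cT'\subset\cT$ consist of the discs containing some $\xi_j$. In this step, the numbers $N,n_i,N_j,\alpha,\beta,\beta_j$ count the discs $\xi_j$ instead of the points of $C$. We write $\gamma',\Gamma'$ for the resulting values of $\gamma,\Gamma$. With $k:=\lceil p/2\rceil$, we claim that
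\begin{equation}\label{eq:main}
 \int_{\cT'}\gamma'+L\Gamma'\le kh .
\end{equation}

Call $D\in\cT'$ with $N\ge2$ \emph{stale} if $D=f^j(D')$ for some $j\ge1$ and some $D'\ni c$ with $N(D')=N(D)$, all the intermediate images being in $\cT'$. Otherwise call it \emph{fresh}. A disc with at least two inputs is fresh. A disc with a single input is stale if that input has degree $2$, and otherwise has the same status as its input.

A disc $D\ni c$ with $N\ge2$ is fresh. Indeed, if it were stale, $D$ and $D'$ would contain the same discs $\xi_i$. Let $\hat D$ be the smallest closed disc containing these. At each of the $j$ steps, $f$ maps the smallest closed disc containing the relevant $\xi_i$ onto the smallest one containing their images; at a step of degree $2$, this holds because one of them contains $c$. So $f^j(\hat D)=\hat D$, contrary to \eqref{eq:NR}.

Put $\psi_0(N):=\min(2k-N,\,k+N-1)$, and define a weight on $\cT'$ by
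\[
 \psi(D):=\begin{cases}
 k&\text{if }N=1,\\
 2k-N&\text{if $D$ is fresh},\\
 \psi_0(N)&\text{if $D$ is stale, $d=2$ and }v\notin D,\\
 k-N/2&\text{if $D$ is stale otherwise}.
 \end{cases}
\]
Always $\psi\ge k-N/2\ge0$. If $d=2$ and $v\notin D$, then $\psi\ge\psi_0(N)$. Let $\psi^*:=\psi$, except that $\psi^*:=2k$ on the discs $\oD(c,\varrho)$ with $\rho\le\varrho<r$. These are the non-terminal discs containing $c$ with $N=1$, and they form a segment of length $h$. We show that for every $D\in\cT'$,
\begin{equation}\label{eq:local}
 \psi(D)+\gamma'(D)\le\sum_i\psi^*(D_i)/e_i .
\end{equation}

\emph{One input.} Here $\gamma'\le0$. If $e_1=2$, then $\psi(D)=\psi^*(D_1)/2$. If $e_1=1$, then $\psi(D)=\psi(D_1)$ unless $d=2$ and $D$ is stale. In that case $\gamma'=-N(N-1)$, and \eqref{eq:local} follows from $k+N-1-N(N-1)\le k-N/2$.

\emph{$j\ge2$ inputs and $d\ge3$.} Each term on the right of \eqref{eq:local} is at least $k-n_i/2$, with strict inequality if $n_i=1$. So it suffices to show that $\gamma'\le(j-2)k+N/2$. As $\sum e_i\le d$, the Cauchy--Schwarz inequality gives
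\begin{equation}\label{eq:CS}
 N^2\le d\sum_in_i^2/e_i .
\end{equation}
Hence $\gamma'\le N\le k+N/2$, which settles $j\ge3$. For $j=2$, number the inputs so that $e_1=1$. Then $Q\ge n_1(n_1-1)+n_2(n_2-1)/2$, and $\gamma'$ does not increase with $d$. So
\[
 2\gamma'\le N(N-1)-3Q\le N+\tfrac12\bigl((2n_1-n_2)-(2n_1-n_2)^2\bigr)\le N .
\]

\emph{Two inputs and $d=2$.} Both have degree $1$. Write $x=n_1$ and $y=n_2$, numbered so that $v\notin D_2$. One of the inputs lies in a different $B_j$ from $D$, so $2k\ge p\ge x+y+\min(x,y)$. If $\psi_0(y)=k+y-1$, we use $\psi(D_1)\ge k-x+1$, and the right side of \eqref{eq:local} is at least $(2k-N)+2y$. If $\psi_0(y)=2k-y$, it is at least $(2k-N)+(k+x/2)$, and $k+x/2\ge2\min(x,y)$. Both cases give \eqref{eq:local}.

Integrating \eqref{eq:local} over $\cT'$, which has finite length, we obtain
\[
 \int_{\cT'}\gamma'+\int_{\text{terminal discs}}\psi\le kh .
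\]
This proves \eqref{eq:main} for $d\ge3$. For $d=2$, it remains to show that
\begin{equation}\label{eq:top}
 \gamma(\alpha,\beta)+\sum_j\gamma(N_{j-1},\beta_j)\le\psi_0(\beta)+\sum_{\beta_j>0}\psi_0(\beta_j).
\end{equation}
The terms with $\beta_j=0$ are $\le0$. Every pair $(x,y)$ on the left has $x+y<p\le2k$, so $\min(x,y)\le k-1$ and
\begin{equation}\label{eq:easy}
 \gamma(x,y)\le k+y-1 .
\end{equation}
Moreover $2k-\beta_j\ge2N_{j-1}$, because $p\ge N_{j-1}+N_j$. So $\gamma(N_{j-1},\beta_j)\le\psi_0(\beta_j)$ whenever $\beta_j>0$. If $\psi_0(\beta)=k+\beta-1$, then \eqref{eq:top} now follows from \eqref{eq:easy}.

Otherwise $\psi_0(\beta)=2k-\beta\ge\alpha+N_1$. Let $j$ be the first index with $\beta_j>0$, so that $N_{j-1}=N_1$. It suffices to show that
\[
 \gamma(\alpha,\beta)+\gamma(N_1,\beta_j)\le\alpha+N_1+\psi_0(\beta_j).
\]
The left side is at most $2\alpha+2N_1$, and $2k-\beta_j\ge\alpha+N_1$. The left side is also at most $\alpha+\min(\alpha,\beta)+N_1+\beta_j$, and $k+\beta_j-1\ge\min(\alpha,\beta)+\beta_j$. This proves \eqref{eq:top}, and hence \eqref{eq:main}.

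\smallskip
\textbf{(iii) End of the proof.}
By Lemma \ref{lem:res}, $N=1$ and $\gamma=0$ on $\cT\setminus\cT'$. So if $p=n$, then \eqref{eq:formula} and \eqref{eq:main} give the proposition.

Let $m=n/p\ge2$. Counting points of $C$ multiplies all the counts of step (ii) by $m$. The quadratic part of $\gamma$ is $\le0$ by \eqref{eq:CS}, so $\gamma\le m\gamma'$, and likewise $\Gamma\le m\Gamma'$. If $p=1$, then $d\ge3$ and $\gamma'=0$, so $\log|\tau|\le0$. If $p\ge2$, consider the pullbacks at $c_2,\dots,c_p$ of the discs $\oD(c,\varrho)$ with $\rho\le\varrho<r$. They have total length $(p-1)h$. Each contains a single $\xi_j$ and has one input, of degree $1$, so $\gamma=m\gamma'-m(m-1)$ on them. Hence
\[
 \log|\tau|\le mh\bigl(\lceil p/2\rceil-(m-1)(p-1)\bigr)\le0 .
\]
This completes the proof of Proposition \ref{prop:disc}.\qed

\subsection{Proof of Theorem \ref{th:irred}}\label{sec:concl}
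To find a point of indeterminacy, we construct an end with $p=n$. We first construct a map over $K$ for which $c$ has exact period $n$.

For $d\ge3$, take $t=1/\epsilon$, and choose $s$ so that $f(c)=0$. Let $\phi$ be the inverse branch of $f$ belonging to a simple root, and put $\phi_u(z):=\phi(z-u)$. The map $u\mapsto\phi_u^{n-1}(c)$ is a contraction of $\oD(0,M)$. At its fixed point, $c$ has period $n$ under $f_u$.

For $d=2$, take $b=1/\epsilon$ and $q=n-1$, and choose $a$ so that $T=-2$. Then $G_T(1)=0$. By \eqref{eq:GT} and Hensel's lemma, there is a $u$ for which $f_u^q(1)$ is the preimage of $1$ in $B'$.

In both cases, the disc $\xi_0=\oD(c,1/(\kappa|A|))$ has period $n$. The proof of Proposition \ref{prop:tube} for $p=n$ applies with the critical cycle in place of $C$, and yields a cycle of multiplier $\lambda$ in the discs $\xi_j$. This is an end of $Z$ with $h_*=h>0$. In particular $Z\ne\emptyset$.

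If $\lambda\ne1$, then $w\circ\Theta=\epsilon^h/\sigma$ is indeterminate at the origin. If $\lambda=1$, the same holds by \eqref{eq:wtheta} as soon as Proposition \ref{prop:disc} is strict at this end. For $d\ge3$ it is strict, because the discs of radius in $[M,M^d)$ have two inputs, one of them with $n_i=1$. For $d=2$, we have $h=2L$, and \eqref{eq:formula} gives
\begin{equation}\label{eq:ex}
 \log|\tau|=L\bigl(\gamma(n-2,1)+\gamma(1,1)\bigr)=L\bigl(n+1-(n-3)^2\bigr),
\end{equation}
so it is strict for $n\ge5$. For $n=4$, a point of indeterminacy on $Z$ is given in Subsection \ref{sec:n4}.

By Proposition \ref{prop:pencil}, $Z$ is connected. It therefore determines a connected subset of $Z_n(\lambda)$: its image if $d\ge3$, and the union of the corresponding $\SL_2$-orbits if $d=2$. At every point of this subset, $Z_n(\lambda)$ is locally irreducible, by Lemmas \ref{lem:trans} and \ref{lem:coll} and because $\nu\le2$ on $S$. So the subset meets only one irreducible component of $Z_n(\lambda)$. By Lemma \ref{lem:uni}, it meets all of them. Hence $Z_n(\lambda)$ and its image $\Per_n(\lambda)$ are irreducible.\qed

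\subsection{Proof of Theorem \ref{th:prime}}
Each non-empty $\Per_\ell(\omega)$, with $\omega$ a root of unity, contains a polynomial $z^d+c_0$ with a cycle of exact period $\ell$ and multiplier $\omega$. This polynomial has only one non-repelling cycle in $\bC$. Together with Lemma \ref{lem:coll}(i), this shows that the hypersurfaces $\Per_\ell(\omega)$ are distinct.

By Lemma \ref{lem:trans}(i), $\Lambda-\omega$ is a local coordinate on the curve of marked cycles of the family $z^d+c$. Near $c_0$, the function $p_\ell^{**}(\omega;z^d+c)$ is a unit times the norm of this coordinate, so it has a simple zero. Hence $p_\ell^{**}(\omega;\cdot)$ vanishes to order one along $\Per_\ell(\omega)$. For $\omega\ne1$ it has no other zeros, which proves \eqref{eq:div} for $\ell<n$. The zeros of $p_n^{**}(1;\cdot)$ are $\Per_n(1)$ and the hypersurfaces just found, and it vanishes to order one along the latter by Lemma \ref{lem:coll}(i). This proves \eqref{eq:div} for $\ell=n$.

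The Galois group of $\bQ$ permutes the summands of \eqref{eq:div} transitively. So, outside the exceptional case, $\Delta_{n,\ell}$ defines a prime divisor on $\Rat_d$ over $\bQ$. It remains to see that $\Delta_{n,\ell}$ does not vanish identically modulo a prime number $p$. If $p\mid d$, all multipliers of $z^d$ over $\overline{\bF}_p$ are $0$. If $p\nmid d$, the periodic points $z\ne\infty$ of $z^d+c$ over $\bF_p((1/c))$ satisfy $|z|=|c|^{1/d}$, so their multipliers have absolute value $>1$. In both cases $p_\ell^{**}(T;\cdot)\not\equiv0$ for every $T\in\overline{\bF}_p^{\,*}$. Hence $\Delta_{n,\ell}\not\equiv0$ modulo $p$ for $\ell<n$, and the same holds for $\Delta_{n,n}$, which divides $p_n^{**}(1;\cdot)$.

As $\bZ[\Rat_d]$ is a normal domain, an element whose divisor is prime is a prime element. The equality $\Delta_{2,2}=\pm1$ for $d=2$ is computed in \cite[\S5]{Oku}.\qed

\section{A few computations in $\Rat_2$}\label{sec:quad}

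Let $d=2$. We finish the cases that were postponed.

\subsection{The case $n=2$}
The $2$-cycle of $z^2+c$ has multiplier $4(c+1)$. For $\lambda\ne1$, there is thus exactly one exact pair $(z^2+c,C)$ in $Z_2(\lambda)$, and $Z_2(\lambda)$ is smooth there. By Lemma \ref{lem:uni}, $Z_2(\lambda)$ is irreducible. For $\lambda=1$ the cycle is collapsed, so the same lemma gives $Z_2(1)=\emptyset$.

\subsection{The case $n=3$}
The only polynomial $z^2+c$ with a cycle of exact period $3$ and multiplier $1$ is $z^2-7/4$. So $Z_3(1)$ is irreducible by the same argument. The three components in Corollary \ref{cor} are the three lines in $\rM_2(\bC)$ found in \cite{Mil93}.

\subsection{The case $n=4$}\label{sec:n4}
For $n=3$ and $n=4$, formula \eqref{eq:ex} gives $\log|\tau|=4L=2h$, so Proposition \ref{prop:disc} is sharp. For $n=4$ and $\lambda=1$ we therefore use a point of indeterminacy inside $S$. The map
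\[
 f(z)=-i\Bigl(z+\frac1{z+y}\Bigr)\qquad\text{satisfies}\qquad f^4(z)=z+\frac{4y^2+2}{z^3}+O(z^{-4})\quad\text{at }\infty .
\]
Its fixed point $\infty$ has multiplier $i$, and $\nu=2$ when $y^2=-1/2$. (Such degenerate parabolic maps are studied in \cite{BEE}.) By Lemma \ref{lem:coll}(ii), this collapsed pair gives a single point of $S$. By \eqref{eq:sat} with $n-\ell=3$, the function $w=\tau/(\Lambda-1)^2$ vanishes on the curve of collapsed pairs obtained by varying $y$. Along a transverse curve through the point, $|\tau|\asymp|x|^{12/8}$ and $|\Lambda-1|\asymp|x|$, so $w\to\infty$. Hence $w$ is indeterminate at this point, as required in Subsection \ref{sec:concl}.

\end{document}
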